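# Sharp Spectral Asymptotics For Weighted Laplacians With Nearly Separated Clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spectral clustering reads the number of clusters from a gap in the spectrum of a graph Laplacian. Hoffmann, Hosseini, Oberai and Stuart studied this gap for continuum limits of graph Laplacians with three parameters $(p,q,r)$, when the density has size $\epsilon$ between the clusters. They conjectured that $K$ clusters give $\sigma_K\asymp\epsilon^q$ and $\sigma_K/\sigma_{K+1}\asymp\epsilon^{\min\{q,p+r\}}$. We settle this conjecture. It holds for all $q,p+r>0$ if the density decreases, up to a constant factor, on leaving the clusters, and we then find the leading term of every eigenvalue. It holds for all densities bounded below by a multiple of $\epsilon$ if and only if $\min\{q,p+r\}\le2$. Without a lower bound it can fail for every choice of parameters, and we characterize by capacities the densities for which it holds. We also prove uniform convergence of the first $K$ rescaled eigenfunctions and find the exact order of their mean square error. For the three classical graph Laplacians we obtain the conjectured rates on finite samples.

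## 1. Introduction

### 1.1. Overview

We consider the operators
$$
\mathcal L_\epsilon u=-\frac1{\varrho_\epsilon^p}\operatorname{div}\Big(\varrho_\epsilon^q\nabla\frac{u}{\varrho_\epsilon^r}\Big)\ \text{ in } Z,\qquad \partial_n\frac u{\varrho_\epsilon^r}=0\ \text{ on }\partial Z. \tag{1.1}
$$
They describe large data limits of graph Laplacians built on samples from $\varrho_\epsilon$. The density is of order one on $K$ clusters and equals a constant $\kappa\asymp\epsilon$ outside a surrounding layer of width $\epsilon$. The eigenvalues $0=\sigma_{1,\epsilon}<\sigma_{2,\epsilon}\le\cdots$ depend on the parameters only through $q$ and
$$s:=p+r.$$
For $q,s>0$, Hoffmann, Hosseini, Oberai and Stuart [9, Conjecture 1.2] predicted that
$$
\sigma_{K,\epsilon}\asymp\epsilon^q,\qquad \frac{\sigma_{K,\epsilon}}{\sigma_{K+1,\epsilon}}\asymp\epsilon^{\min\{q,s\}}. \tag{1.2}
$$
This paper makes three contributions.

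1. We prove (1.2), with exact constants and eigenfunction asymptotics, under a monotonicity condition in the layer.
2. We determine exactly when (1.2) holds if that condition is weakened or removed.
3. We prove (1.2) for the graph Laplacians themselves when $q=2$.

### 1.2. Literature Review

The closest work is [9], whose theorems concern $K=2$. For arbitrarily small $\beta>0$, it gives $\sigma_{2,\epsilon}=O(\epsilon^{q-\beta})$ and states that $\sigma_{2,\epsilon}/\sigma_{3,\epsilon}=O(\epsilon^{e})$, where $e=\min\{q,s\}-|q-s|-\beta$. Its bound on the squared error of the second eigenfunction has exponent $\min\{1/2,s/2,e\}$. The last two bounds are informative only for $s/2<q<2s$, and they require a hypothesis on the layer that is not stated there (Remark 3.4). The evidence for (1.2) in [9] is numerical, and we know of no later proof or disproof.

With piecewise constant coefficients, (1.1) is a classical stiff problem [12]. Chiadò Piat, D'Elia and Nazarov [4] treat one inclusion and all relative scalings of stiffness and mass, including correction terms. Our limit problems for $\sigma_{K+j,\epsilon}$ are the analogues of theirs. Their interface is sharp, whereas the validity of (1.2) turns out to depend on the transition layer. Low eigenvalues created by thin heavy layers are known in the theory of concentrated masses; see [8].

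The description of small eigenvalues by a capacity matrix is familiar from metastability [1, 5]. Maz'ya's capacitary inequality [10] was used in that subject by Schlichting and Slowik [13]. We use both ideas, as well as Stampacchia's truncation method [14].

Spectral embeddings of well-separated mixtures are analyzed in [6] for $(p,q,r)=(1,1,0)$. Rates of convergence of graph spectra are proved in [3], with constants that depend on the density. Our graph estimates are uniform in $\epsilon$. They begin by comparing graph and nonlocal energies, as in [2].

### 1.3. Our Contributions

Two conditions on the layer are relevant. The *floor condition* (F) says that $\varrho_\epsilon\ge c\epsilon$. The stronger *monotonicity condition* (M) says that $\varrho_\epsilon$ decreases along outward normals, up to a constant factor. The mollified densities that serve as the model in [9] satisfy (M).

**Main Result 1.1.** *Let $K\ge2$ and $q,s>0$.*

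*(i) Under (F), $\sigma_{j,\epsilon}\sim\mu_j\kappa^q$ for $2\le j\le K$, where the $\mu_j>0$ are eigenvalues of a capacity matrix. The eigenfunctions, divided by $\varrho_\epsilon^r$, are uniformly close to functions that are constant on each cluster and harmonic elsewhere.*

*(ii) Under (M), $\sigma_{K+j,\epsilon}\sim\omega_j\kappa^{\max\{q-s,0\}}$ for each $j\ge1$, with explicit $\omega_j>0$. In particular (1.2) holds.*

*(iii) The rates (1.2) hold for all densities satisfying (F) if and only if $\min\{q,s\}\le2$. The optimal bound in this class is*
$$\sigma_{K,\epsilon}/\sigma_{K+1,\epsilon}=O(\epsilon^{\min\{q,s,2\}}).$$

*(iv) Without (F), the rates (1.2) can fail for every $q,s>0$. They hold if and only if two capacity bounds hold.*

Contribution 1 consists of (i) and (ii), stated precisely in Theorems 3.1 and 3.2. Contribution 2 consists of (iii) and (iv), which follow from Theorems 3.2, 3.3 and 3.5. Contribution 3 is Theorem 4.1.

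### 1.4. An Illustrative Example

Take $Z=(0,5)$, clusters $(1,2)$ and $(3,4)$ of density $1/2$, and assume (M). Our theorems give the following.

| Laplacian | $(p,q,r)$ | $\sigma_{2,\epsilon}\sim$ | $\sigma_{3,\epsilon}\sim$ |
|---|---|---|---|
| unnormalized | $(1,2,0)$ | $4\kappa^2$ | $\pi^2\kappa/4$ |
| normalized | $(3/2,2,1/2)$ | $8\kappa^2$ | $\pi^2/4$ |

For perfectly separated clusters the normalized operator has third eigenvalue $\pi^2$. Thus a background of vanishing mass can determine the size of the gap even when $q=s$.

### 1.5. Outline

Section 2 fixes the assumptions. Sections 3 and 4 state the continuum and discrete theorems, and Section 5 proves them. Section 6 concludes. Appendix A recalls the capacitary inequality.

## 2. The Set-Up

### 2.1. Preliminaries

Throughout, $\epsilon$ is sufficiently small and $c,C$ are positive constants independent of $\epsilon$. We write $A\asymp B$ for $cB\le A\le CB$, and $A\sim B$ for $A/B\to1$.

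Putting $u=\varrho_\epsilon^rv$ turns the eigenvalue problem into
$$E(v,w)=\sigma M(v,w)\qquad\text{for all }w\in H^1(Z),\tag{2.1}$$
where
$$E(v,w)=\int_Z\varrho_\epsilon^q\,\nabla v\cdot\nabla w,\qquad M(v,w)=\int_Z\varrho_\epsilon^s\,vw .$$
We abbreviate $E(v)=E(v,v)$, and likewise for other forms. Let $v_j$ be $M$-orthonormal eigenfunctions. Then $\varphi_{j,\epsilon}=\varrho_\epsilon^rv_j$ are eigenfunctions of $\mathcal L_\epsilon$, orthonormal in $L^2(Z,\varrho_\epsilon^{p-r})$.

We use the min-max principle in two forms. If $E\le\lambda M$ on a subspace of dimension $j$, then $\sigma_{j,\epsilon}\le\lambda$. If $E\ge\lambda M$ on a subspace of codimension $j-1$, then $\sigma_{j,\epsilon}\ge\lambda$.

### 2.2. Perturbations Of Densities

The next two assumptions are always in force.

**Assumption 2.1.** The sets $Z,Z^1,\dots,Z^K\subset\mathbb R^d$, with $K\ge2$, are bounded, open and connected, with $C^{1,1}$ boundaries. The closures of the $Z^i$ are disjoint and lie in $Z$. The probability density $\varrho_0$ on $Z'=\bigcup_iZ^i$ is smooth and positive on $\overline{Z'}$.

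Write
$$\Gamma=\partial Z',\qquad \Omega=Z\setminus\overline{Z'},\qquad S_t=\{x\in\Omega:\operatorname{dist}(x,\Gamma)<t\}.$$
Let $n$ be the outward normal of $Z'$. For small $|t|$, the map $(y,t)\mapsto y+tn(y)$ gives bi-Lipschitz coordinates near $\Gamma$.

**Assumption 2.2.** The probability densities $\varrho_\epsilon$ are smooth and positive on $\overline Z$, and:

- (a) $\varrho_\epsilon\le C$ on $Z$ and $\varrho_\epsilon\ge c$ on $Z'$;
- (b) $|\varrho_\epsilon-\varrho_0|\le C\epsilon$ at points of $Z'$ at distance at least $\epsilon$ from $\Gamma$;
- (c) $\varrho_\epsilon$ equals a constant $\kappa=\kappa_\epsilon\asymp\epsilon$ on $\Omega\setminus S_\epsilon$;
- (d) $|\nabla\varrho_\epsilon|\le C/\epsilon$ on $S_\epsilon$.

In [9] it is also required that $\kappa/\epsilon$ be constant and that (b) hold, with derivatives, on all of $\overline{Z'}$. We call such families *strict*. All our counterexamples are strict.

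The two optional conditions are
$$\varrho_\epsilon\ge c\epsilon\quad\text{on }Z,\tag{F}$$
$$\varrho_\epsilon(y+tn(y))\le C\varrho_\epsilon(y+t'n(y))\quad\text{for }y\in\Gamma,\ 0\le t'\le t\le\epsilon.\tag{M}$$
Taking $t=\epsilon$ shows that (M) implies (F).

**Example 2.3.** Let $J_\epsilon$ be the standard mollifier and extend $\varrho_0$ by zero. The model density of [9],
$$\varrho_\epsilon=(\epsilon+J_\epsilon*\varrho_0)/(1+\epsilon|Z|),$$
satisfies Assumption 2.2. It is comparable to $\epsilon+J_\epsilon*\mathbf 1_{Z'}$. At $x=y+tn(y)$, the derivative of this function in the direction $n(y)$ is $-\int_\Gamma J_\epsilon(x-z)\,n(z)\cdot n(y)\,dS(z)\le0$. Hence (M) holds.

### 2.3. The Limit Problems

For $b\in\mathbb R^K$, let $h_b\in H^1(Z)$ minimize $\int_\Omega|\nabla h|^2$ subject to $h=b_i$ on $Z^i$. It is harmonic in $\Omega$, with Neumann condition on $\partial Z$. Set
$$
\mathcal A(b,b')=\int_\Omega\nabla h_b\cdot\nabla h_{b'},\qquad \langle b,b'\rangle_m=\sum_im_ib_ib_i',\qquad m_i=\int_{Z^i}\varrho_0^s .
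$$
Since $Z$ is connected, the eigenvalues of $\mathcal A$ relative to $\langle\cdot,\cdot\rangle_m$ satisfy $0=\mu_1<\mu_2\le\dots\le\mu_K$. For $K=2$,
$$\mu_2=(m_1^{-1}+m_2^{-1})\int_\Omega|\nabla h_{(1,0)}|^2.$$

Let $(\nu_j)$ be the positive Neumann eigenvalues of $-\varrho_0^{-s}\operatorname{div}(\varrho_0^q\nabla\,\cdot)$ on $Z'$. Let $(\lambda_j)$ be the eigenvalues of $-\Delta$ on $\Omega$, with Dirichlet condition on $\Gamma$ and Neumann condition on $\partial Z$. Counting multiplicities, let $0<\omega_1\le\omega_2\le\cdots$ enumerate

- the $\nu_j$ if $q<s$;
- the $\nu_j$ and $\lambda_j$ together if $q=s$;
- the $\lambda_j$ if $q>s$.

Finally, put
$$\alpha=\min\{1,q,s\},\qquad \gamma=\kappa^{\max\{q-s,0\}}.$$
Then (1.2) says that $\sigma_{K,\epsilon}\asymp\epsilon^q$ and $\sigma_{K+1,\epsilon}\asymp\gamma$.

## 3. Spectral Analysis: Statement Of Theorems

We assume $q,s>0$, except in Proposition 3.6.

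### 3.1. Densities With A Floor

**Theorem 3.1 (The first $K$ eigenpairs).** *Assume (F) and let $2\le j\le K$.*

*(i) We have $\sigma_{j,\epsilon}=\kappa^q\big(\mu_j+O(\epsilon^\alpha)\big)$.*

*(ii) There is an eigenvector $b=b_\epsilon$ for $\mu_j$, with $|b|_m=1$, such that*
$$\|\varrho_\epsilon^{-r}\varphi_{j,\epsilon}-h_b\|_{L^\infty(Z)}\le C\epsilon^\alpha\log(1/\epsilon).$$

*(iii) Let $\bar\varphi$ be the normalization in $L^2(Z,\varrho_\epsilon^{p-r})$ of the function equal to $b_i\varrho_0^r$ on $Z^i$ and to zero on $\Omega$. Then*
$$1-\langle\varphi_{j,\epsilon},\bar\varphi\rangle_{\varrho_\epsilon^{p-r}}^2\asymp\epsilon^{\min\{1,s,2q\}}.$$

For $K=2$ and $m_1=m_2$, part (iii) gives the exact order of the quantity bounded in [9, Theorem 3.4].

**Theorem 3.2 (The spectral gap).** *Assume (F). Then*
$$c\,\epsilon^{\min\{q,s\}}\le\frac{\sigma_{K,\epsilon}}{\sigma_{K+1,\epsilon}}\le C\epsilon^{\min\{q,s,2\}}.$$
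*If in addition (M) holds or $\min\{q,s\}<2$, then $\sigma_{K+j,\epsilon}\sim\omega_j\gamma$ for each $j\ge1$. In that case*
$$\frac{\sigma_{K,\epsilon}}{\sigma_{K+1,\epsilon}}\sim\frac{\mu_K}{\omega_1}\,\kappa^{\min\{q,s\}}.$$

The proof replaces the Cheeger inequality of [9] by an estimate along normals, which measures how much mass the layer can carry at a given energy.

### 3.2. General Densities

**Theorem 3.3 (Sharpness).** *Fix any data satisfying Assumption 2.1.*

*(i) If $\min\{q,s\}>2$, then for every $\beta\in[2,\min\{q,s\}]$ some strict family satisfying (F) has $\sigma_{K,\epsilon}/\sigma_{K+1,\epsilon}\asymp\epsilon^\beta$.*

*(ii) If $\min\{q,s\}=2$, some strict family satisfying (F) has $\limsup\sigma_{K+1,\epsilon}/\gamma<\omega_1$.*

*(iii) Some strict family has $\sigma_{K+1,\epsilon}\le C\epsilon^{-1-s}e^{-q/\epsilon}$ for all $q,s>0$.*

**Remark 3.4.** Part (iii) shows that the lower bounds in [9, Theorem 3.2(iii)] need an extra hypothesis. Part (i) shows that (F) does not suffice when $q=s>2$. The isoperimetric argument in [9] presumes that a set meeting the layer has part of its boundary where the density is of order one. This fails for the ridge constructed in Subsection 5.3. Under (M), Theorem 3.2 recovers and strengthens those bounds.

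For measurable $F,G\subset Z$, define
$$\operatorname{cap}_\epsilon(F,G)=\inf\{E(v):v\in H^1(Z),\ v=1\text{ a.e. on }F,\ v=0\text{ a.e. on }G\},$$
with $\inf\emptyset=\infty$. Set
$$
\mathcal C_\epsilon=\max_i\operatorname{cap}_\epsilon(Z^i,Z'\setminus Z^i),\qquad
\mathcal I_\epsilon=\inf_{F\subset\Omega,\ |F|>0}\frac{\operatorname{cap}_\epsilon(F,Z')}{\int_F\varrho_\epsilon^s}.
$$

**Theorem 3.5 (Characterization).** *Assuming neither (F) nor (M),*
$$c\min\{\mathcal C_\epsilon,\mathcal I_\epsilon\}\le\sigma_{K,\epsilon}\le C\mathcal C_\epsilon,\qquad c\min\{1,\mathcal I_\epsilon\}\le\sigma_{K+1,\epsilon}\le C(\mathcal C_\epsilon+\mathcal I_\epsilon).$$
*Moreover, (1.2) holds if and only if $\mathcal C_\epsilon\ge c\epsilon^q$ and $\mathcal I_\epsilon\ge c\gamma$.*

The restriction to positive exponents is necessary for a gap.

**Proposition 3.6.** *Let $\min\{q,s\}\le0$ and assume (M). If $q$ and $s$ are both negative, assume also that $\Omega$ is connected. Then $\sigma_{j,\epsilon}\asymp\gamma$ for each $j\ge2$.*

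## 4. From Continuum To Discrete

Let $x_1,\dots,x_N$ be independent samples from $\varrho_\epsilon$. Fix a kernel with $c\mathbf 1_{[0,1/2]}\le\eta\le C\mathbf 1_{[0,1]}$. Put $W_{ij}=\delta^{-d}\eta(|x_i-x_j|/\delta)$ for $i\ne j$, and $W_{ii}=0$. Let $D$ be the diagonal matrix of row sums of $W$. For $q=2$, the graph Laplacian of [9] is
$$L_N=D^{1-p}(D-W)D^{-r}.$$
This includes the unnormalized, normalized and random walk Laplacians. Let $\sigma_1^N\le\sigma_2^N\le\cdots$ be the eigenvalues of $\delta^{-2}N^{s-2}L_N$.

**Theorem 4.1 (Finite samples).** *Let $d\ge2$ and $s>0$, and assume (F). For all sufficiently small $\epsilon$ and $\delta$, with probability at least $1-C\delta^{-d}\exp(-cN\epsilon\delta^d)$,*
$$\sigma_2^N\asymp\sigma_K^N\asymp\epsilon^2,\qquad \sigma_K^N/\sigma_{K+1}^N\asymp\epsilon^{\min\{2,s\}}.$$
*All constants are independent of $N$, $\delta$ and $\epsilon$.*

It therefore suffices that the expected number of neighbors of a background point be a large multiple of $\log(1/\delta)$. No relation between $\delta$ and $\epsilon$ is imposed, so the graph need not resolve the layer.

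## 5. Spectral Analysis: Proofs

For $v\in H^1(Z)$ define $\bar v\in\mathbb R^K$ by $\bar v_i=m_i^{-1}\int_{Z^i}\varrho_0^sv$. Put
$$\tilde E=\kappa^{-q}E,\qquad \|v\|_*^2=\tilde E(v)+|\bar v|^2.$$
Poincaré's inequality on the clusters gives
$$\sum_i\|v-\bar v_i\|_{H^1(Z^i)}^2\le CE(v)\le C\epsilon^q\tilde E(v).\tag{5.1}$$
For $q>0$, condition (F) and Poincaré's inequality on $Z$ give
$$\|\nabla v\|_{L^2(Z)}^2\le C\tilde E(v),\qquad\|v\|_{H^1(Z)}\le C\|v\|_*.\tag{5.2}$$
Let $T$ be $S_{2\epsilon}$ or $\{\operatorname{dist}(\cdot,\Gamma)<\epsilon\}$. Integration along normals gives
$$\int_T|v|^k\le C\epsilon\int_\Gamma|v|^k+C\epsilon^k\int_T|\nabla v|^k,\qquad k=1,2.\tag{5.3}$$
A fixed nonzero function in $C_c^\infty(Z^1)$ has Rayleigh quotient of order one, and one in $C_c^\infty(\Omega)$ has quotient of order $\kappa^{q-s}$. Taking $j$ such functions with disjoint supports shows that, for all real $q,s$,
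$$\sigma_{j,\epsilon}\le C_j\gamma.\tag{5.4}$$

Fix cutoffs $\chi_i\in C_c^\infty(Z)$ with disjoint supports and $\chi_i=1$ near $\overline{Z^i}$. Fix bounded linear extensions $X_i:H^1(Z^i)\to H^1(Z)$ that preserve constants. Then $Xf=\sum_i\chi_iX_if$ is a bounded extension from $H^1(Z')$ to $H^1(Z)$.

### 5.1. Proof Of Theorem 3.1

The maximum principle gives $|h_b|\le C|b|$. A harmonic function with constant boundary values on a $C^{1,1}$ boundary portion is $C^1$ up to that portion [7, Section 8.11]. Hence $|\nabla h_b|\le C|b|$ near $\Gamma$.

On the part of $S_{2\epsilon}$ surrounding $Z^i$, set
$$h_b^\epsilon=b_i+\min\Big\{1,\big(\epsilon^{-1}\operatorname{dist}(\cdot,Z^i)-1\big)_+\Big\}(h_b-b_i),$$
and set $h_b^\epsilon=h_b$ elsewhere. Then $|h_b^\epsilon-h_b|\le C\epsilon|b|$. Moreover $\nabla h_b^\epsilon$ vanishes on $Z'\cup S_\epsilon$ and is bounded by $C|b|$ on $S_{2\epsilon}$.

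**Lemma 5.1.** *Assume (F). For $v,w\in H^1(Z)$ and $b,b'\in\mathbb R^K$,*
$$|M(v,w)-\langle\bar v,\bar w\rangle_m|\le C\epsilon^\alpha\|v\|_*\|w\|_*,\tag{5.5}$$
$$|\tilde E(h_b^\epsilon,h_{b'}^\epsilon)-\mathcal A(b,b')|\le C\epsilon|b||b'|,\tag{5.6}$$
$$|\tilde E(h_b^\epsilon,w)|\le C|b|\Big(\int_\Gamma|w|+\int_{S_{2\epsilon}}|\nabla w|\Big).\tag{5.7}$$
*If $\bar w=0$, then*
$$|\tilde E(h_b^\epsilon,w)|\le C\epsilon^{\alpha/2}|b|\,\tilde E(w)^{1/2}.\tag{5.8}$$

*Proof.* The function $\varrho_\epsilon^s-\varrho_0^s\mathbf 1_{Z'}$ is bounded, and is $O(\epsilon^{\min\{1,s\}})$ at distance at least $\epsilon$ from $\Gamma$. By (5.2), (5.3) and the trace theorem,
$$\Big|M(v,w)-\int_{Z'}\varrho_0^svw\Big|\le C\epsilon^{\min\{1,s\}}\|v\|_*\|w\|_*.$$
Also
$$\int_{Z'}\varrho_0^svw-\langle\bar v,\bar w\rangle_m=\sum_i\int_{Z^i}\varrho_0^s(v-\bar v_i)(w-\bar w_i),$$
which is $O(\epsilon^q\|v\|_*\|w\|_*)$ by (5.1). This proves (5.5).

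Since $\varrho_\epsilon=\kappa$ wherever $\nabla h_b^\epsilon\ne0$, we have $\tilde E(h_b^\epsilon,w)=\int_\Omega\nabla h_b^\epsilon\cdot\nabla w$. Together with $|S_{2\epsilon}|\le C\epsilon$, this gives (5.6). Green's formula gives
$$\tilde E(h_b^\epsilon,w)=-\int_\Gamma w\,\partial_nh_b+\int_{S_{2\epsilon}}\nabla(h_b^\epsilon-h_b)\cdot\nabla w,$$
and hence (5.7). If $\bar w=0$, then by (5.1) and (5.2) the two integrals in (5.7) are at most $C\epsilon^{q/2}\tilde E(w)^{1/2}$ and $C\epsilon^{1/2}\tilde E(w)^{1/2}$. ∎

#### 5.1.1. Proof of (i)

Put $\tilde\sigma_j=\kappa^{-q}\sigma_{j,\epsilon}$. Testing with the $\chi_i$ gives $\tilde\sigma_K\le C$. Hence $\|v_j\|_*\le C$ for $j\le K$.

Fix such a $j$, and let $v=v_j$ and $w=v-h^\epsilon_{\bar v}$. Then $\bar w=0$, so (2.1), (5.5) and (5.8) give
$$\tilde E(w)=\tilde\sigma_jM(v,w)-\tilde E(h_{\bar v}^\epsilon,w)\le C\epsilon^{\alpha/2}\tilde E(w)^{1/2}.$$
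With (5.1), we obtain
$$\tilde E(w)\le C\epsilon^\alpha,\qquad\|w\|_{L^2(Z')}\le C\epsilon^{(q+\alpha)/2}\le C\epsilon^\alpha.\tag{5.9}$$
Now test (2.1) with $h_{b'}^\epsilon$. Lemma 5.1 and (5.9) yield
$$\mathcal A(\bar v_j,b')=\tilde\sigma_j\langle\bar v_j,b'\rangle_m+O(\epsilon^\alpha|b'|).\tag{5.10}$$
By (5.5), $\langle\bar v_j,\bar v_k\rangle_m=\delta_{jk}+O(\epsilon^\alpha)$ for $j,k\le K$. Thus the $\bar v_k$ form a basis of $\mathbb R^K$, and $b'=\sum_k t_k\bar v_k$ satisfies
$$|b'|_m^2=(1+O(\epsilon^\alpha))|t|^2,\qquad \mathcal A(b')=\sum_k\tilde\sigma_kt_k^2+O(\epsilon^\alpha|t|^2).$$
The min-max principle in $\mathbb R^K$ gives $\mu_j=\tilde\sigma_j+O(\epsilon^\alpha)$. ∎

#### 5.1.2. Proof of (ii)

Expanding (5.10) in an eigenbasis of $\mathcal A$ gives an eigenvector $b$ for $\mu_j$ with $|b|_m=1$ and $|\bar v-b|\le C\epsilon^\alpha$. It therefore suffices to bound $\|w\|_\infty$.

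Put $\Lambda=1+\|v\|_\infty$, which is finite for each $\epsilon$ by elliptic regularity. Let $w_k=(w-k)_+$ and $A_k=\{w>k\}$. By (5.9), there is a positive $k_0\le C\epsilon^\alpha$ such that, for $k\ge k_0$, the function $w_k$ vanishes on at least half of each cluster. The Poincaré, Sobolev and trace inequalities for $w_k$, on $Z^i$ and on $Z$, then hold with only the gradient on the right.

Test (2.1) with $w_k$. By (5.7) and (5.3),
$$
\begin{aligned}
\tilde E(w_k)&=\tilde\sigma_jM(v,w_k)-\tilde E(h^\epsilon_{\bar v},w_k)\\
&\le C\Lambda\Big(\int_{Z'}|\nabla w_k|+\int_{S_{2\epsilon}}|\nabla w_k|+\epsilon^s\int_Z|\nabla w_k|\Big).
\end{aligned}
$$
The Cauchy–Schwarz inequality, (5.1) and (5.2) now give
$$\tilde E(w_k)\le C\Lambda^2\Phi(k),\qquad\Phi(k):=\epsilon^q|A_k\cap Z'|+|A_k\cap S_{2\epsilon}|+\epsilon^{2s}|A_k|.\tag{5.11}$$
For $l>k$, using (5.3) again,
$$
\begin{aligned}
(l-k)^2\Phi(l)&\le\epsilon^q\int_{Z'}w_k^2+\int_{S_{2\epsilon}}w_k^2+\epsilon^{2s}\int_Zw_k^2\\
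&\le C(\epsilon^{2q}+\epsilon^{1+q}+\epsilon^2+\epsilon^{2s})\tilde E(w_k)\le C\Lambda^2\epsilon^{2\alpha}\Phi(k).
\end{aligned}
$$
So increasing $k$ by $C\Lambda\epsilon^\alpha$ at least halves $\Phi$. Since $\epsilon^{2s}|A_k|\le\Phi(k)\le C$, there is a level $k_1$ with $k_0\le k_1\le C\Lambda\epsilon^\alpha\log(1/\epsilon)$ and $|A_{k_1}|\le\epsilon^d$.

Let $Y(k)=\int_Zw_k$, so that $Y'=-|A_k|$ almost everywhere. The $L^1$ Sobolev inequality and (5.11) give
$$Y(k)\le C|A_k|^{1/d}\int_Z|\nabla w_k|\le C\Lambda|A_k|^{1+1/d}.$$
While $Y>0$, it follows that $(Y^{1/(d+1)})'\le-c\Lambda^{-d/(d+1)}$. Since $Y(k_1)\le C\Lambda\epsilon^{d+1}$, the function $Y$ vanishes at $k_1+C\Lambda\epsilon$.

The same argument applies to $-w$. Hence $\|w\|_\infty\le C\Lambda\epsilon^\alpha\log(1/\epsilon)$. Finally $\Lambda\le C+\|w\|_\infty$, so $\Lambda\le C$ for small $\epsilon$. ∎

#### 5.1.3. Proof of (iii)

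Let $G=b_i(\varrho_0/\varrho_\epsilon)^r$ on $Z^i$ and $G=0$ on $\Omega$. The quantity to be estimated is
$$\Theta=\min_{t\in\mathbb R}M(v-tG).$$
The minimizing $t$ is bounded because $M(G)\ge c$. The function $G$ is bounded, and equals $b_i+O(\epsilon)$ on $Z^i$ at distance at least $\epsilon$ from $\Gamma$. Take $t=1$ and use (5.9), $|\bar v-b|\le C\epsilon^\alpha$ and $\|v\|_\infty\le C$. This gives
$$\Theta\le C(\epsilon^{2\alpha}+\epsilon+\epsilon^s)\le C\epsilon^{\min\{1,s,2q\}}.$$

For the converse, choose $i$ with $|b_i|\ge c$. By (ii), $v$ has constant sign and $|v|\ge c$ on a fixed neighborhood of $\overline{Z^i}$. Assumption 2.2(a,d) gives $\varrho_\epsilon\ge c$ on $S_{c\epsilon}$. Hence
$$\Theta\ge\int_\Omega\varrho_\epsilon^sv^2\ge c(\epsilon+\epsilon^s).$$
This suffices when $q\ge1$. If $q<1$, test (2.1) with a fixed nonzero $\zeta\in C_c^\infty(Z^i)$, $\zeta\ge0$. With the minimizing $t$,
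$$
c\epsilon^q\le|E(v,\zeta)|\le\Big|\int(v-tb_i)\operatorname{div}(\varrho_0^q\nabla\zeta)\Big|+C\epsilon\le C(\Theta^{1/2}+\epsilon).
$$
Thus $\Theta\ge c\epsilon^{2q}$ as well. ∎

### 5.2. Proof Of Theorem 3.2

Define
$$R_\epsilon=\sup\Big\{\frac{\varrho_\epsilon(y+tn(y))^s}{\varrho_\epsilon(y+t'n(y))^q}:\ y\in\Gamma,\ 0\le t'\le t\le\epsilon\Big\}.$$

**Lemma 5.2.** *For $v\in H^1(Z)$,*
$$\int_{S_\epsilon}\varrho_\epsilon^sv^2\le C\epsilon\int_\Gamma v^2+C\epsilon^2R_\epsilon E(v).\tag{5.12}$$
*Under (F),*
$$\sigma_{K+1,\epsilon}^{-1}\le C(\gamma^{-1}+\epsilon^2R_\epsilon).\tag{5.13}$$

*Proof.* Along a normal, $v(t)^2\le2v(0)^2+2\epsilon\int_0^t|v'|^2$. Therefore
$$\varrho_\epsilon(t)^sv(t)^2\le Cv(0)^2+2\epsilon R_\epsilon\int_0^\epsilon\varrho_\epsilon^q|v'|^2.$$
Integration in $t$ and $y$ gives (5.12).

Now impose the $K$ conditions $\bar v=0$. By (5.1), $\int_{Z'}v^2+\int_\Gamma v^2\le CE(v)$. By (5.2), the contribution of $\Omega\setminus S_\epsilon$ to $M(v)$ is at most $C\kappa^{s-q}E(v)$. Adding (5.12) gives
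$$M(v)\le C(1+\kappa^{s-q}+\epsilon^2R_\epsilon)E(v),$$
which implies (5.13). ∎

Under (F) we have $R_\epsilon\le C\epsilon^{-q}$, so $\sigma_{K+1,\epsilon}\ge c\epsilon^{q-\min\{q,s,2\}}$. With (5.4) and Theorem 3.1(i), this proves the first assertion of the theorem.

Under (M) we have $R_\epsilon\le C\sup\varrho_\epsilon^{s-q}\le C/\gamma$. Hence either additional hypothesis of the theorem implies
$$\epsilon^2R_\epsilon\gamma\to0.\tag{5.14}$$

In $\mathcal H=L^2(Z',\varrho_0^s)\oplus L^2(\Omega)$, consider the form
$$Q(f,g)=\int_{Z'}\varrho_0^q|\nabla f|^2+\int_\Omega|\nabla g|^2.$$
Its domain $\mathcal D$ consists of the pairs in $H^1(Z')\times H^1(\Omega)$ with $g|_\Gamma=0$, subject to $g=0$ if $q<s$ and to $\nabla f=0$ if $q>s$. Its eigenvalues are $K$ zeros followed by the $\omega_j$.

*Upper limit.* Let $\omega'>\omega_j$. By density, there is a $(K+j)$-dimensional subspace of $\mathcal D$ on which $Q\le\omega'\|\cdot\|_{\mathcal H}^2$ and every $g$ vanishes near $\Gamma$. For $(f,g)$ in this subspace, extend $g$ by zero and put $v=Xf+\kappa^{-s/2}g$.

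Dominated convergence gives $\int_\Omega\varrho_\epsilon^s|Xf|^2\to0$. When $q\le s$, it also gives $\gamma^{-1}\int_\Omega\varrho_\epsilon^q|\nabla Xf|^2\to0$. When $q>s$, the function $Xf$ is constant near each cluster, so this last quantity is $O(\kappa^s)$. Consequently
$$M(v)\to\|(f,g)\|_{\mathcal H}^2,\qquad E(v)/\gamma\to Q(f,g),$$
uniformly on the unit sphere of the subspace. Thus $\limsup\sigma_{K+j,\epsilon}/\gamma\le\omega'$.

*Lower limit.* Work along a sequence realizing $\liminf\sigma_{K+j,\epsilon}/\gamma$. For $k\le K+j$, estimates (5.1), (5.2) and (5.4) give
$$\|\nabla v_k\|^2_{L^2(Z')}\le C\gamma,\qquad\|\kappa^{s/2}v_k\|_{H^1(Z)}^2\le C\kappa^{\max\{s-q,0\}}.$$
After passing to a subsequence, $v_k|_{Z'}\to f_k$ and $\kappa^{s/2}v_k\to g_k$, weakly in $H^1$ and strongly in $L^2$. The limit $g_k$ vanishes on $Z'$, and the displayed bounds show that $(f_k,g_k)\in\mathcal D$.

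By (5.12) and (5.14), $\int_{S_\epsilon}\varrho_\epsilon^sv_k^2\to0$. Hence the pairs $(f_k,g_k)$ are orthonormal in $\mathcal H$. Since $\gamma\le\min\{1,\kappa^{q-s}\}$, weak lower semicontinuity on compact subsets of $Z'$ and $\Omega$ gives, for every unit vector $t$,
$$Q\Big(\sum_kt_k(f_k,g_k)\Big)\le\liminf\gamma^{-1}E\Big(\sum_kt_kv_k\Big)\le\liminf\sigma_{K+j,\epsilon}/\gamma.$$
By the min-max principle for $Q$, the right side is at least $\omega_j$. ∎

### 5.3. Proof Of Theorem 3.3

Let $\tau=\epsilon^{-1}J_{\epsilon/20}*\operatorname{dist}(\cdot,Z')$. This smooth function differs from $\epsilon^{-1}\operatorname{dist}(\cdot,Z')$ by at most $1/20$, and $|\nabla\tau|\le1/\epsilon$. It is nondecreasing along normals in $S_\epsilon$, because the gradient being averaged is either zero or a nearby normal.

Choose smooth functions $\chi,\psi:\mathbb R\to[0,1]$ as follows. The function $\chi$ is nonincreasing, equals one on $(-\infty,0.1]$ and vanishes on $[0.2,\infty)$. The function $\psi$ is supported in $[0.5,0.9]$ and equals one on $[0.6,0.8]$.

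Extend $\varrho_0$ to a smooth positive function $\tilde\varrho_0$ on $\overline Z$. For $-\epsilon<\theta\le C$, set
$$\varrho_\epsilon=\epsilon+(\tilde\varrho_0-a_\epsilon)\chi(\tau)+\theta\psi(\tau),\tag{5.15}$$
where the constant $a_\epsilon=O(\epsilon)$ makes the integral one. On $\overline{Z'}$, the difference $\varrho_\epsilon-\varrho_0$ is the constant $\epsilon-a_\epsilon$. On $\Omega\setminus S_\epsilon$ we have $\varrho_\epsilon=\epsilon$, and the gradient is everywhere $O(1/\epsilon)$. So the family is strict.

*A ridge.* Let $\theta>0$, so that (F) holds. We use $K+1$ piecewise linear functions of $\tau$ with disjoint supports.

- For each cluster, take the function supported near it that equals one for $\tau\le0.2$ and zero for $\tau\ge0.3$. Its mass is at least $c$.
- Take one function equal to one for $0.5\le\tau\le0.9$ and to zero outside $0.4<\tau<1$. Its mass is at least $c\epsilon\theta^s$.

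All gradients are $O(1/\epsilon)$ and are supported in sets of volume $O(\epsilon)$ on which $\varrho_\epsilon=\epsilon$. Hence, for small $\epsilon$,
$$\sigma_{K+1,\epsilon}\le C(\epsilon^{q-1}+\epsilon^{q-2}\theta^{-s}),\tag{5.16}$$
with $C$ independent of $\theta$. If $\min\{q,s\}=2$, then $\gamma=\epsilon^{q-2}$, and a large constant $\theta$ proves (ii).

For (i), take $\theta=\epsilon^{(\beta-2)/s}$. Then (5.16) gives $\sigma_{K+1,\epsilon}\le C\epsilon^{q-\beta}$. The sum of the first two terms of (5.15) satisfies (M), so
$$R_\epsilon\le C(\gamma^{-1}+\theta^s\epsilon^{-q}).$$
Now (5.13) gives $\sigma_{K+1,\epsilon}\ge c\epsilon^{q-\beta}$. Theorem 3.1(i) completes the proof of (i).

*A moat.* Take $\theta=e^{-1/\epsilon}-\epsilon$, so that $\varrho_\epsilon=e^{-1/\epsilon}$ where $0.6\le\tau\le0.8$. Let the $K$ cluster functions fall from one to zero on $0.6\le\tau\le0.7$. Let a further function rise from zero to one on $0.7\le\tau\le0.8$ and equal one thereafter. Each has energy at most $C\epsilon^{-1}e^{-q/\epsilon}$ and mass at least $c\epsilon^s$. They are orthogonal for both forms, which proves (iii). ∎

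### 5.4. Proof Of Theorem 3.5

Let $e_i$ attain $\operatorname{cap}_\epsilon(Z^i,Z'\setminus Z^i)$; by truncation, $0\le e_i\le1$. By the definition of $\mathcal I_\epsilon$, there is $w$ vanishing on $Z'$ with $M(w)=1$ and $E(w)\le2\mathcal I_\epsilon$.

For $v=\sum_i b_ie_i+tw$, integration over $Z'$ gives $|b|^2\le CM(v)$. The triangle inequality then gives $t^2\le CM(v)$. Since $E(v)\le C(\mathcal C_\epsilon|b|^2+\mathcal I_\epsilon t^2)$, both upper bounds follow.

For the lower bounds, let $i$ attain the maximum defining $\mathcal C_\epsilon$. Suppose $\bar v_k=0$ for all $k\ne i$, and write
$$v=u+\bar v_ie_i+z,\qquad u=X(v|_{Z'}-\bar v_i\mathbf 1_{Z^i}).$$
Then $z=0$ on $Z'$, and $E(u)+M(u)\le CE(v)$ by (5.1). The function $v-u$ equals $\bar v_i$ on $Z^i$ and zero on the other clusters, so
$$\bar v_i^2\mathcal C_\epsilon\le E(v-u)\le CE(v).$$
Therefore $E(z)\le CE(v)$, and Lemma A.1 yields
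$$M(v)\le C(1+\mathcal I_\epsilon^{-1})E(v)+C\bar v_i^2.$$
Testing with the $\chi_k$ shows that $\mathcal C_\epsilon\le C\epsilon^q$. The last two displays thus give the lower bound on $\sigma_{K,\epsilon}$. Imposing also $\bar v_i=0$ gives the lower bound on $\sigma_{K+1,\epsilon}$.

These bounds and (5.4) show that the two capacity conditions imply (1.2). Conversely, (1.2) gives $\mathcal C_\epsilon\ge c\epsilon^q$ and $\mathcal C_\epsilon+\mathcal I_\epsilon\ge c\gamma$. Since $\mathcal C_\epsilon\le C\epsilon^q=o(\gamma)$, we get $\mathcal I_\epsilon\ge c\gamma$. ∎

### 5.5. Proof Of Proposition 3.6

By (5.4), it suffices to prove $\sigma_{2,\epsilon}\ge c\gamma$. If $qs\le0$, then (F) gives $\inf\varrho_\epsilon^q\ge c\gamma\sup\varrho_\epsilon^s$, and the claim follows from Poincaré's inequality on $Z$.

Let $q,s<0$, and let $v$ have mean zero on a fixed ball compactly contained in $\Omega$. Since $\varrho_\epsilon^q\ge c$, we have $\int_{Z'}v^2\le CE(v)$. The domains $\Omega\setminus\overline{S_\epsilon}$ are images of $\Omega$ under uniformly bi-Lipschitz maps that move points along normals and fix this ball. Hence
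$$\int_{\Omega\setminus S_\epsilon}v^2+\int_\Gamma v(y+\epsilon n(y))^2\,dS(y)\le C\kappa^{-q}E(v).$$
Along a normal, (M) and (F) give $\varrho_\epsilon(t)^s\le C\kappa^s$ and
$$\varrho_\epsilon(t)^s\le C\varrho_\epsilon(t')^s\le C\gamma^{-1}\varrho_\epsilon(t')^q\qquad(t\le t'\le\epsilon).$$
Repeat the proof of (5.12), integrating from the outer end of each normal. The mass of $v$ in the layer is then at most $C(\epsilon\kappa^{s-q}+\epsilon^2\gamma^{-1})E(v)$. Altogether $M(v)\le C\gamma^{-1}E(v)$. ∎

### 5.6. Proof Of Theorem 4.1

Put $\hat d_i=D_{ii}/N$. When the degrees are positive, the $\sigma_j^N$ are the min-max values of $E_N/M_N$ on $\mathbb R^N$, where
$$E_N(v)=\frac1{2N^2\delta^2}\sum_{i,j}W_{ij}(v_i-v_j)^2,\qquad M_N(v)=\frac1N\sum_i\hat d_i^{\,s-1}v_i^2.$$
We use Ponce's inequality [11], with mollifiers proportional to $|z|^2\mathbf 1_{\{|z|<\delta/4\}}$. For a bounded connected Lipschitz domain $U\subset\mathbb R^d$ with $d\ge2$, all small $\delta$, and all $f\in L^2(U)$ of mean zero, it states that
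$$\int_Uf^2\le C\mathcal E_U(f),\qquad\mathcal E_U(f):=\delta^{-d-2}\iint_{\substack{x,y\in U\\|x-y|<\delta/4}}|f(x)-f(y)|^2.\tag{5.17}$$

*Step 1: cells.* Partition each of $Z^1,\dots,Z^K,\Omega$ into the Voronoi cells of a maximal $\delta/20$-separated subset. The cells have diameter at most $\delta/10$ and volume comparable to $\delta^d$. Let $a$ be the function equal, on each cell, to the average of $\varrho_\epsilon$ over that cell. Then $c\epsilon\le a\le C$, and $a\ge c$ on $Z'$.

By Chernoff's inequality, with the stated probability every cell $P$ contains between $\frac12N\int_Pa$ and $2N\int_Pa$ samples. We work on this event. We may assume that each cell contains at least two samples, since otherwise $N\epsilon\delta^d$ is bounded and the probability estimate is vacuous for large $C$.

It follows that $c\,a(x_i)\le\hat d_i\le C$. At a fixed positive distance from $Z'$, we have $\hat d_i\asymp\epsilon$.

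*Step 2: upper bounds.* Restrict $\sum_k b_k\chi_k$ to the samples. Only pairs at a fixed positive distance from $Z'$ contribute to its energy. Thus $E_N\le C\epsilon^2|b|^2$ and $M_N\ge c|b|^2$, so $\sigma_K^N\le C\epsilon^2$.

Likewise, $K+1$ fixed bumps with disjoint supports in $Z^1$ give $\sigma_{K+1}^N\le C$. Bumps in $\Omega$ give $\sigma_{K+1}^N\le C\epsilon^{2-s}$.

*Step 3: the lower bound on $\sigma_2^N$.* Divide each cell into sets $U_i$ of equal volume, one for each of its samples. Then $\int_{U_i}a\asymp1/N$. Given $v\in\mathbb R^N$, let $f=v_i$ on $U_i$.

If $x\in U_i$, $y\in U_j$ and $|x-y|<\delta/4$, then $|x_i-x_j|<\delta/2$. Therefore
$$\delta^{-d-2}\iint_{|x-y|<\delta/4}a(x)a(y)|f(x)-f(y)|^2\le CE_N(v).\tag{5.18}$$
In particular,
$$\sum_k\mathcal E_{Z^k}(f)+\epsilon^2\mathcal E_Z(f)\le CE_N(v).\tag{5.19}$$
Since $a(x_i)\hat d_i^{\,s-1}\le C\hat d_i^{\,s}\le C$, we have $M_N(v)\le C\int_Zf^2$. If $f$ has mean zero on $Z$, then (5.17) and (5.19) give $M_N(v)\le C\epsilon^{-2}E_N(v)$. Hence $\sigma_2^N\ge c\epsilon^2$.

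*Step 4: the layer.* Suppose now that $f$ has mean zero on each cluster. Its mean over $Z$ is then controlled by its variance, so (5.17) and (5.19) give
$$\int_{Z'}f^2+\epsilon^2\int_Zf^2\le CE_N(v).\tag{5.20}$$
Call a cell, and each of its samples, *heavy* if the cell meets $Z'\cup S_\epsilon$. Let $H$ be the union of the heavy cells. We claim that
$$\int_Haf^2\le CE_N(v).\tag{5.21}$$

If $\delta\ge20\epsilon$, then $|B(x,\delta/4)\cap Z'|\ge c\delta^d$ for $x\in H$. Average the inequality $f(x)^2\le2f(y)^2+2|f(x)-f(y)|^2$ over $y$ in this set, multiply by $a(x)$, and integrate. By (5.18),
$$\int_Haf^2\le C\int_{Z'}f^2+C\delta^2E_N(v).$$

If $\delta<20\epsilon$, then $|B(x,4\epsilon)\cap Z'|\ge c\epsilon^d$ for $x\in H$. Averaging in the same way gives
$$\int_Hf^2\le C\int_{Z'}f^2+C\epsilon^{-d}\int_{|z|<4\epsilon}\int_H|f(x+z)-f(x)|^2\,dx\,dz.$$
Split the translation by $z$ into $\ell=\lceil16\epsilon/\delta\rceil$ equal steps, all of which stay in $Z$. By Cauchy–Schwarz and the substitution $z=\ell z'$, the last term is at most
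$$C\epsilon^{-d}(\ell\delta)^{d+2}\mathcal E_Z(f)\le C\epsilon^2\mathcal E_Z(f).$$
In both cases (5.21) follows from (5.19) and (5.20).

*Step 5: the lower bound on $\sigma_{K+1}^N$.* Split the sum
$$N^{-1}\sum_i\hat d_iv_i^2=N^{-2}\sum_{i,j}W_{ij}v_i^2$$
into three parts.

- The terms with $i$ heavy contribute at most $C\int_Haf^2$.
- For the remaining terms with $j$ heavy, use $v_i^2\le2v_j^2+2(v_i-v_j)^2$. They contribute at most $C\int_Haf^2+4\delta^2E_N(v)$.
- On all other cells $a=\kappa$, so the terms with neither index heavy contribute at most $C\epsilon^2\int_Zf^2$.

By (5.20) and (5.21), the sum is at most $CE_N(v)$. Since $c\epsilon\le\hat d_i\le C$, we conclude that
$$M_N(v)\le C\epsilon^{-\max\{2-s,0\}}E_N(v)$$
on a subspace of codimension $K$. With Step 2, this gives $\sigma_{K+1}^N\asymp\epsilon^{\max\{2-s,0\}}$. ∎

## 6. Conclusions

The rates conjectured in [9] are correct for any number of clusters and all $q,p+r>0$ when the transition to the background is monotone up to a constant. For the classical Laplacians, which have $q=2$, a lower bound $\varrho_\epsilon\ge c\epsilon$ is enough, both in the continuum and on finite samples. When $q$ and $p+r$ both exceed two, a thin ridge of vanishing probability can change the exponent of the gap. Theorem 3.5 decides the conjecture for every density satisfying Assumption 2.2.

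We do not claim that the error terms in Theorem 3.1(i,ii) are optimal. The finite sample problem for $q\ne2$, where the edge weights involve empirical degrees, is not treated here.

## Appendix A. The Capacitary Inequality

For each $\epsilon$ the density is bounded below, so Poincaré's inequality gives $\mathcal I_\epsilon>0$. The following lemma is Maz'ya's inequality [10], with a nonoptimal constant.

**Lemma A.1.** *If $v\in H^1(Z)$ vanishes on $Z'$, then $\mathcal I_\epsilon M(v)\le16E(v)$.*

*Proof.* For $k\in\mathbb Z$, let $F_k=\{|v|\ge2^k\}$. The function $\min\{1,(2^{1-k}|v|-1)_+\}$ is admissible for $\operatorname{cap}_\epsilon(F_k,Z')$. Hence
$$
\mathcal I_\epsilon M(v)\le\sum_k4^{k+1}\operatorname{cap}_\epsilon(F_k,Z')\le16\sum_k\int_{\{2^{k-1}<|v|<2^k\}}\varrho_\epsilon^q|\nabla v|^2\le16E(v).\qquad∎
$$
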